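\documentclass[preprint,aps,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\def\tr{\mathop{\rm tr}\nolimits}
\def\var{\mathop{\rm var}\nolimits}
\def\Prob{\mathop{\rm Prob}\nolimits}
\def\av#1{\langle #1\rangle}
\def\eps{\varepsilon}
\begin{document}

\title{Transmission statistics of chaotic quantum dots in a magnetic field:\\
Universality of the Brownian motion ensemble.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using the characters of the orthogonal group, we express the joint
distribution of the transmission eigenvalues of a chaotic dot with $M$
channels in terms of the spectrum of $SS^*$, anywhere between the orthogonal
and the unitary symmetry. We prove that for large $M$ only $\tr SS^*$
matters. The distribution is then that of the Brownian motion ensemble solved
by Frahm and Pichard, with an error $O(1/M)$ in total variation, i.e. for the
probability of any event. For the stub model of the magnetic field, with an
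arbitrary stub, the Brownian motion time is $t=t_c\ln(1+\Phi^2/\Phi_C^2)$, and
the bound is uniform for all fluxes $\Phi$ above any fixed fraction of the
crossover flux $\Phi_C$. This rescaling of time, proposed originally for the
averages, thus gives the entire distribution. The $1/M$ correction is
calculated, and the order of the error is optimal. In the unitary regime, the
joint distribution at two fields or two energies is also that of the Brownian
motion, with another time which accounts for the squared Lorentzian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:1}

A weak magnetic field breaks the time reversal symmetry of a chaotic quantum
dot. It suppresses the weak localization and reduces the conductance
fluctuations \cite{exp}. If the dot is coupled to two reservoirs by ideal
contacts with $N$ channels each, its $M\times M$ scattering matrix ($M=2N$)
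has the form
\begin{equation}
S=\begin{pmatrix} r&t'\\ t&r'\end{pmatrix},
\end{equation}
and the transport properties follow from the eigenvalues $T_1,\dots,T_N$ of
$tt^\dagger$. Their joint distribution is known at zero and at large flux,
where $S$ belongs to the circular orthogonal (COE) or unitary (CUE) ensemble
\cite{circ}. We are interested in this distribution at an intermediate flux.

The standard random matrix models of the field are the Pandey-Mehta
Hamiltonian \cite{pm} and the equivalent stub model \cite{stub,rmp}. They are
hard to solve, and they have been treated one observable at a time.
Supersymmetry gave the average conductance \cite{pluhar} and, for large $M$,
its variance and autocorrelation \cite{frahm}. Recently it gave the
distribution of a single off-diagonal element of $S$ \cite{gluth}.
Diagrammatic and semiclassical expansions gave the shot noise
\cite{braun,beri2} and the weak localization correction to the density of the
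$T_j$ \cite{beri1}. We know of no published result for the joint distribution
of all the $T_j$ in these models.

A different approach lets $S$ diffuse from the COE to the CUE during a
fictitious time $t$ \cite{dyson,rau}. Frahm and Pichard \cite{fp} solved this
Brownian motion ensemble exactly. They obtained the joint distribution of the
$T_j$ as a Pfaffian and all correlation functions as quaternion determinants,
and Kumar and Pandey \cite{kp} extended the solution to unequal contacts. The
open point is whether this solution describes a dot. The identification
$t\propto\Phi^2$ works only for $\Phi\ll\Phi_C$, and gives a Gaussian instead
of the Lorentzian magnetoconductance. It was proposed in Ref.~\cite{fp} to fit
the Lorentzian by a rescaling of time, which for large $M$ reads
\begin{equation}
\label{rescale}
t=t_c\ln(1+\xi),\qquad \xi=\Phi^2/\Phi_C^2,\qquad t_c=1/(4M).
\end{equation}
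The variance of the conductance then comes out correctly too, while its
autocorrelation does not \cite{fp,frahm}.

Here we prove that the rescaling (\ref{rescale}) gives the {\it whole joint
distribution}. For $\xi\ge\xi_0>0$, the probability of any event concerning
$T_1,\dots,T_N$ differs between the dot and the Brownian motion ensemble by at
most $C(\xi_0)/M$. The event may involve all $N$ eigenvalues and arbitrarily
fine scales, including the ends of the spectrum, so that it need not be
accessible to an expansion of moments. The reason is a general one. Every
ensemble which is invariant under $S\to VSV^T$, and in which $\tr SS^*/M$ does
not fluctuate, has the transmission statistics of the Brownian motion.

The paper has two main parts. In Section \ref{sec:2} we treat an arbitrary
invariant ensemble. We give its transmission statistics exactly for finite
$M$, bound its distance to the Brownian motion ensemble, and calculate the
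first correction. A similar bound is obtained for a pair of scattering
matrices in the unitary regime. In Section \ref{sec:3} we show that the stub
model fulfills the hypotheses, and we relate the time to the flux. These
results are proved in full. Their transfer to the Pandey-Mehta Hamiltonian
uses published results, which are specified in subsection \ref{sec:3c}.
Section \ref{sec:4} discusses the limits of the description, and three
appendices contain the technical estimates.

\section{Invariant $S$-matrix ensembles and COE to CUE crossover}
\label{sec:2}

We call an ensemble {\it invariant} if $S$ and $VSV^T$ have the same
distribution for every fixed $V\in U(M)$. A star denotes complex conjugation.
The letters $C$ and $c$ stand for positive constants which may change from
line to line. They depend at most on the bounds $\tau_0$, $q_1$ or $\xi_0$
introduced below, and never on $M$ or on the ensemble.

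\subsection{Joint probability distribution of the transmission eigenvalues}
\label{sec:2a}

In the variables $x_j=1-2T_j$ the CUE density is
$p_{\rm CUE}(x)\propto\prod_{i<j}(x_i-x_j)^2$ on $[-1,1]^N$. For a partition
$\mu_1\ge\dots\ge\mu_N\ge0$ we put
\begin{equation}
m=\sum_i\mu_i,\qquad \kappa_\mu=\tfrac12\sum_i\mu_i(\mu_i+1-2i),\qquad
\rho_i=N-i+\tfrac12,\qquad l_i=\mu_i+\rho_i .
\end{equation}
With the normalized Legendre polynomials $\hat P_n=\sqrt{n+1/2}\,P_n$, the
functions
\begin{equation}
\psi_\mu(x)=\frac{\det[\hat P_{\mu_i+N-i}(x_j)]}{\det[\hat P_{N-i}(x_j)]}
\end{equation}
form an orthonormal basis of the symmetric functions for the weight
$p_{\rm CUE}$. A distribution of the $x_j$ is determined by its moments
$c_\mu=\av{\psi_\mu}$. If $\|c\|^2=\sum_\mu c_\mu^2$ is finite, it has the
density
\begin{equation}
\label{expand}
p(x)=p_{\rm CUE}(x)\sum_\mu c_\mu\,\psi_\mu(x).
\end{equation}
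We compare two distributions by the total variation distance
\begin{equation}
\label{tv}
d(p,p')=\sup_E\,\bigl|\Prob_p(E)-\Prob_{p'}(E)\bigr|\le\|c-c'\| ,
\end{equation}
where $E$ is any event. The inequality is that of Cauchy and Schwarz. Its use
together with group characters is familiar from random walks on groups
\cite{ds}.

Let $p_\tau$ be the Brownian motion distribution at the reduced time
$\tau=t/t_c$. The $\psi_\mu$ are the eigenfunctions of the diffusion, with the
decay rates $4\sum_i(l_i^2-\rho_i^2)=4(Mm+2\kappa_\mu)$. The Legendre
expansion of the Pfaffian in Ref.~\cite{fp} is therefore equivalent to
\begin{equation}
\label{brown}
c^B_\mu(\tau)=b_\mu\,e^{-\tau(m+2\kappa_\mu/M)},\qquad
b_\mu=\prod_{i=1}^N\sqrt{\rho_i/l_i}\le1 .
\end{equation}
The $b_\mu$ are the moments of the COE.

\subsection{Character formulation}
\label{sec:2b}

Let $\pi$ be the irreducible representation of $U(M)$ with highest weight
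$(\mu_1,\dots,\mu_N,-\mu_N,\dots,-\mu_1)$, character $\chi_\mu$ and dimension
$d_\mu$. Up to a phase it contains exactly one unit vector $w$ which is fixed
by $U(N)\times U(N)$, and \cite{jc}
\begin{equation}
\label{spherical}
\psi_\mu(x)=\sqrt{d_\mu}\,\langle w|\pi(S)|w\rangle .
\end{equation}
Since $\pi$ is self-dual, there is a unitary operator $J$ with
$\pi(S^*)=J\pi(S)J^{-1}$. The subgroup $U(N)\times U(N)$ is stable under
complex conjugation, so we may normalize $J$ by $Jw=w$. Then $J^2=1$ and
$\pi(V^T)=J\pi(V)^{-1}J$. Schur's lemma gives, for a Haar distributed $V$,
\begin{equation}
\label{schur}
\int dV\,\langle w|\pi(VSV^T)|w\rangle=\frac{\tr[\pi(S)J]}{d_\mu}.
\end{equation}

The eigenvalues of $SS^*$ come in pairs $e^{\pm i\theta_j}$, $j=1,\dots,N$.
By a theorem of Jantzen \cite{jantzen}, the twisted character $\tr[\pi(S)J]$
equals the character of $SO(M+1)$ with highest weight $\mu$, taken at the
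eigenvalues $1,-e^{\pm i\theta_j}$, up to a sign which depends only on $\mu$.
It is convenient to reverse the sign of these eigenvalues. Let
$\Omega\in O(M+1)$ have the eigenvalues $-1,e^{\pm i\theta_j}$, and let $o_\mu$
be the character of $O(M+1)$ on traceless tensors of symmetry $\mu$. Then
\begin{equation}
\tr[\pi(S)J]=\pm\,o_\mu(\Omega),\qquad
o_\mu(\Omega)=\frac{\det[\cos(l_i\theta_j)]}{\det[\cos(\rho_i\theta_j)]}.
\end{equation}
A symmetric $S$ corresponds to $\Omega_0={\rm diag}(1,\dots,1,-1)$. Weyl's
formulas give
\begin{equation}
\label{weyl}
o_\mu(\Omega_0)=\prod_{i<j}\frac{l_i^2-l_j^2}{\rho_i^2-\rho_j^2},\qquad
o_\mu(1)=\frac{o_\mu(\Omega_0)}{b_\mu^2},\qquad
d_\mu=\frac{o_\mu(\Omega_0)^2}{b_\mu^2}.
\end{equation}
The sign is fixed by the COE, and we obtain for {\it every invariant ensemble
and every $N$}
\begin{equation}
\label{exact}
c_\mu=b_\mu\av{r_\mu},\qquad r_\mu(S)=\frac{o_\mu(\Omega)}{o_\mu(\Omega_0)}.
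\end{equation}
The solution (\ref{brown}) thus remains valid if each exponential is replaced
by an averaged character ratio. We will need the two traces
\begin{equation}
q=r_{(1)}=\frac{\tr SS^*-1}{M-1},\qquad q_2=\frac{\tr(SS^*)^2}{M}.
\end{equation}

\subsection{Distance to the Brownian motion ensemble}
\label{sec:2c}

Two estimates control the ratios $r_\mu$. Suppose that $|q|\le q_1$, where
$q_1\ge1/2$. For $m\le M^{1/3}$ and large $M$, we show in Appendix \ref{app:a}
that
\begin{equation}
\label{low}
r_\mu=q^m+\frac{\kappa_\mu}{M}\,q^{m-2}(q_2-q^2)
+O\Bigl(\frac{m^4q_1^m}{M^2}\Bigr).
\end{equation}
(Note that $\kappa_\mu=0$ for $m\le1$.) If moreover $q_1<1$, Appendix
\ref{app:b} gives
\begin{equation}
\label{high}
\sum_{m>M^{1/3}}b_\mu^2r_\mu^2\le C\,e^{-cM^{1/3}} .
\end{equation}
No further condition on the spectrum of $SS^*$ is needed.

We introduce the sequences $F_\mu(q)=b_\mu q^m$ and
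$G_\mu(q)=b_\mu\kappa_\mu q^{m-2}$. The number of partitions of $m$ grows more
slowly than any exponential. Hence $F$, $G$ and their derivatives with respect
to $q$ are bounded in norm for $|q|\le q_1<1$, and their parts with
$m>M^{1/3}$ are exponentially small. For the moments $c_\mu(S)=b_\mu r_\mu(S)$
of a single orbit $VSV^T$, Eqs.~(\ref{low}) and (\ref{high}) imply
\begin{equation}
\label{orbit}
\Bigl\|c(S)-F(q)-\frac{q_2-q^2}{M}\,G(q)\Bigr\|\le\frac{C}{M^2}.
\end{equation}
We expand the Brownian moments in the same way. Since $\mu$ is decreasing,
$\kappa_\mu\ge-m(N-1)/2$, so that $m+2\kappa_\mu/M\ge m/2$. The second order
remainder of (\ref{brown}) in $\kappa_\mu/M$ is then at most
$2(\tau\kappa_\mu/M)^2e^{-\tau m/2}$. With $a=e^{-\tau}$ and
$\tau\ge\tau_0>0$, this gives
\begin{equation}
\label{brownexp}
\Bigl\|c^B(\tau)-F(a)-\frac{2a^2\ln a}{M}\,G(a)\Bigr\|\le\frac{C}{M^2}.
\end{equation}

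Now we average over the ensemble. We choose $q_1=(1+e^{-\tau_0})/2$. The
realizations with $|q|>q_1$ have a probability at most $C\av{(q-a)^2}$, and
they change the probability of an event by no more than this. On the other
realizations we use (\ref{orbit}) and
$F(q)=F(a)+(q-a)F'(a)+O((q-a)^2)$. Their contribution to the moments differs
from $c^B(\tau)$, in norm, by at most
$C\{1/M+|\av q-a|+\av{(q-a)^2}\}$. Inserting this in (\ref{tv}), we arrive at
our first main result:

{\em For every $\tau_0>0$ there is a constant $C$ such that every invariant
ensemble, for every even $M$ and every $\tau\in[\tau_0,\infty]$, satisfies}
\begin{equation}
\label{main}
d(p,p_\tau)\le C\Bigl\{\frac1M+\bigl|\av q-e^{-\tau}\bigr|
+\bigl\langle(q-e^{-\tau})^2\bigr\rangle\Bigr\}.
\end{equation}
Small values of $M$ are included by increasing $C$, since $d\le1$. The natural
choice of the time is $e^{-\tau}=\av q$, for which the error is
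$O(1/M+\var q)$.

The same expansions give the first correction. Suppose that $\av q=a$ and
$\var q=O(M^{-2})$. After we discard realizations of total probability
$O(M^{-2})$, the relative difference $f=(p-p_\tau)/p_{\rm CUE}$ is
\begin{equation}
\label{corr}
f=\frac{\delta}{M}\sum_\mu b_\mu\kappa_\mu a^{m-2}\psi_\mu+O(M^{-2}),\qquad
\delta=\av{q_2}-a^2(1+2\ln a).
\end{equation}
The error is meant in the mean square norm of the CUE.

Nothing in this argument requires equal contacts. If they have $N_1\le N_2$
channels with $N_1+N_2=M$, the Legendre polynomials in (\ref{spherical})
become Jacobi polynomials \cite{jc}, and only partitions with at most $N_1$
rows occur. The factors $r_\mu$ and $|b_\mu|$ and the decay rates depend only
on the representation of $U(M)$ and remain the same. Therefore (\ref{main})
holds with the same constant, $p_\tau$ being the distribution of
Ref.~\cite{kp}.

\subsection{Conductance and shot noise}
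\label{sec:2d}

The conductance $g=\sum_jT_j$ and the shot noise power $P=\sum_jT_j(1-T_j)$
are expanded in the $\psi_\mu$ by the recursion relation of the Legendre
polynomials. With $A_\pm=N(N\pm1)/[(2N+1)(2N+1\pm2)]$, Eq.~(\ref{exact}) gives
\begin{eqnarray}
\delta g\equiv N/2-\av g&=&\frac{N}{2(2N+1)}\av q,\label{gmean}\\
\av{(g-N/2)^2}&=&\frac{N^2}{4(4N^2-1)}
+\tfrac14\av{A_+r_{(2)}+A_-r_{(1,1)}},\label{gsq}\\
\av P-\av P_{\rm CUE}&=&-\tfrac14\av{A_+r_{(2)}-A_-r_{(1,1)}}.\label{shot}
\end{eqnarray}
For the moments (\ref{brown}) these reduce to the expressions of
Refs.~\cite{fp,kp}. In general, (\ref{low}) with $q_1=3$ yields
\begin{equation}
\label{moments}
16\var g-1-16\,\delta g^2=2\var q+O(M^{-1}),\qquad
\av P-\av P_{\rm CUE}=-\frac{\av{q_2-q^2}}{8M}+O(M^{-2}).
\end{equation}
The first relation expresses (\ref{main}) in measurable quantities. If
$e^{-\tau}=4\,\delta g$ with $\tau\ge\tau_0$, then
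\begin{equation}
\label{criterion}
d(p,p_\tau)\le C\Bigl\{\frac1M+\bigl|16\var g-1-16\,\delta g^2\bigr|\Bigr\}.
\end{equation}
Thus {\it an invariant ensemble which shares the mean and the variance of the
conductance with the Brownian motion shares all its transmission statistics}.

The second relation shows that the order $1/M$ in (\ref{main}) cannot be
improved. In the situation of (\ref{corr}), the shot noise differs from its
Brownian value by $-\delta/(8M)+O(M^{-2})$. A change of $\tau$ by $o(1)$
alters this only by $o(1/M)$. For the CUE averages, H\"older's inequality gives
\begin{equation}
\bigl|\av{f\,(P-\av P)}\bigr|\le\av{|f|}^{1/2}\av{f^2}^{1/4}
\av{(P-\av P)^4}^{1/4}.
\end{equation}
The last factor is bounded in $N$, because multiplication by $P-\av P$ changes
a partition by at most two boxes, with bounded coefficients for the small
partitions which occur. Since $\av{f^2}\le C/M^2$, the distance is at least of
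order $1/M$ whenever $\delta$ stays away from zero. An example is an orbit on
which all $\theta_j$ are equal, for which $\delta\to a^2-1-2a^2\ln a<0$. The
dot itself is considered in Section \ref{sec:4}.

\subsection{Two scattering matrices in the unitary regime}
\label{sec:2e}

We now consider a pair $(S,S')$ whose distribution is invariant under
$(S,S')\to(VSV',VS'V')$ for all unitary $V$ and $V'$. We put $D=S^\dagger S'$
and $y=|\tr D/M|^2$. Then $S$ is a CUE matrix independent of $D$, and the
distribution of $D$ is invariant under conjugation. From (\ref{spherical}) and
the orthogonality of the matrix elements of irreducible representations,
\begin{equation}
\av{\psi_\mu(x)\psi_\nu(x')}=\delta_{\mu\nu}\,\av{\chi_\mu(D)}/d_\mu .
\end{equation}
For the stationary Brownian motion observed at two times separated by $\tau$,
the right side is $\delta_{\mu\nu}e^{-\tau(m+2\kappa_\mu/M)}$. We denote this
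joint distribution by $p^{(2)}_\tau$, and that of our pair by $p^{(2)}$. For
$|\tr D|\le q_1M$ with $1/2\le q_1<1$, Appendices \ref{app:a} and \ref{app:b}
give
\begin{equation}
\label{pairest}
\frac{\chi_\mu(D)}{d_\mu}=y^m+O\Bigl(\frac{m^2q_1^{2m}}M\Bigr)\quad
(m\le M^{1/3}),\qquad
\sum_{m>M^{1/3}}\Bigl|\frac{\chi_\mu(D)}{d_\mu}\Bigr|^2\le Ce^{-cM^{1/3}} .
\end{equation}
We repeat the argument of subsection \ref{sec:2c} in the orthonormal basis
$\psi_\mu(x)\psi_\nu(x')$, with $y$ in the place of $q$ and
$q_1^2=(1+e^{-\tau_0})/2$. For $\tau\ge\tau_0$ we obtain
\begin{equation}
\label{main2}
d(p^{(2)},p^{(2)}_\tau)\le C\Bigl\{\frac1M+\bigl|\av y-e^{-\tau}\bigr|
+\bigl\langle(y-e^{-\tau})^2\bigr\rangle\Bigr\}.
\end{equation}

\section{Brownian motion time and magnetic flux}
\label{sec:3}

It remains to show that a dot is described by an invariant ensemble, and to
determine the average and the fluctuations of $q$ and $y$.

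\subsection{Stub model}
\label{sec:3a}

In the stub model \cite{stub,rmp}, a cavity is coupled to the $M$ channels of
the contacts and to $N_s$ further channels, which are closed by a unitary
reflection matrix $R$. The scattering matrix $U$ of the cavity is a COE matrix
of dimension $M+N_s$, and
\begin{equation}
\label{stub}
S=U_{11}+U_{12}R\,(1-U_{22}R)^{-1}U_{21}.
\end{equation}
The field enters through $R$, which is not symmetric. A homogeneous field
corresponds to $R=\exp(\Phi A)$, with $A$ real and antisymmetric, in the limit
$N_s\to\infty$ where $\tr A^TA$ is fixed and all eigenvalues of $A$ tend to
zero. We allow an arbitrary $R$ of arbitrary dimension. The substitution
$U\to(V\oplus1)U(V\oplus1)^T$ shows that the ensemble (\ref{stub}) is invariant.

Let $S$ and $S'$ be built from the same $U$ and from two stubs $R$ and $R'$,
where $U$ belongs either to the COE or to the CUE. We prove in the next
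subsection that, {\it with an absolute constant $C$},
\begin{equation}
\label{conc}
\Bigl\langle\Bigl|\frac{\tr S^\dagger S'}{M}-\frac1{1+\xi}\Bigr|^2\Bigr\rangle
\le\frac C{M^2},\qquad \xi=\frac{\tr(1-R^\dagger R')}{M}.
\end{equation}
The value $1/(1+\xi)$ is the known sum of the ladder diagrams \cite{stub}.
What we need in addition is the bound on the error and on the fluctuations,
uniformly in the stubs.

For $U$ in the COE, the stub $R'=R^T$ gives $S'=S^T$. Eq.~(\ref{conc}) then
becomes $\av{(q-1/(1+\xi))^2}\le C/M^2$. Together with (\ref{main}) this
proves our second main result:

{\em For every $\xi_0>0$ there is a constant $C$ such that, for every even $M$
and every stub with $\xi=\tr(1-RR^*)/M\ge\xi_0$,}
\begin{equation}
\label{dot}
d(p,p_\tau)\le\frac CM,\qquad \tau=\frac t{t_c}=\ln(1+\xi).
\end{equation}
For the homogeneous field, $\xi\to2\Phi^2\tr(A^TA)/M$. This defines $\Phi_C$
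through $\xi=\Phi^2/\Phi_C^2$, and we recover (\ref{rescale}).

For $U$ in the CUE, the pair $(S,S')$ has the invariance of subsection
\ref{sec:2e}. Since ${\rm Re}\,\xi\ge0$, we have $|1+\xi|^2\ge1+|\xi|^2$.
Eqs.~(\ref{main2}) and (\ref{conc}) give for $|\xi|\ge\xi_0$
\begin{equation}
\label{dot2}
d(p^{(2)},p^{(2)}_\tau)\le\frac CM,\qquad e^{-\tau}=\frac1{|1+\xi|^2}.
\end{equation}
A change of flux and energy is described by
$R'=R\exp(\Delta\Phi A+iM\Delta E/N_s\Gamma)$, where $\Gamma$ is the escape
rate in units of energy. For a large stub
$\xi=(\Delta\Phi/2\Phi_C)^2-i\Delta E/\Gamma$, and
\begin{equation}
\label{lor2}
e^{-\tau}=\Bigl[\bigl(1+(\Delta\Phi/2\Phi_C)^2\bigr)^2
+(\Delta E/\Gamma)^2\Bigr]^{-1}.
\end{equation}

\subsection{Closing the channels one by one}
\label{sec:3b}

We keep $R$ and $R'$ fixed, put $X=M\xi$, and consider the pairs $(S_L,S'_L)$
given by (\ref{stub}) for all numbers $L\ge M$ of open channels. If one
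channel of a COE (CUE) matrix is closed by a mirror, the result is again a COE
(CUE) matrix, because it inherits the defining invariance \cite{closing}. The
order in which channels are closed is irrelevant. Hence closing one channel of
$(S_L,S'_L)$ gives a pair distributed as $(S_{L-1},S'_{L-1})$.

We follow the quantity $u_L=\tr(1-S_L^\dagger S'_L)$, which satisfies
${\rm Re}\,u_L\ge0$ and $|u_L|\le2L$. In Appendix \ref{app:c} we show that
\begin{equation}
\label{step}
u_{L-1}=u_L-\frac{u_L^2}{L^2}-\zeta_L,\qquad
|\av{\zeta_L}|+\av{|\zeta_L|^2}\le C\,\frac{1+|u_L|}{L^2},
\end{equation}
where the two averages are taken at a fixed value of $u_L$.

The initial condition is found at $L\to\infty$. In this limit $U_{22}\to0$ in
probability, and by unitarity $U_{12}^\dagger U_{12}\to1$,
$U_{21}U_{21}^\dagger\to1$ and $U_{11}^\dagger U_{12}\to0$. It follows that
$S'-S\simeq U_{12}(R'-R)U_{21}$ and
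$S^\dagger U_{12}\simeq U_{21}^\dagger R^\dagger$. The rank of $S'-S$ is at
most $N_s$. Therefore $|u_L|\le2N_s$ and $u_L\to X$ in probability.

We compare $u_L$ with $\bar u_L=LX/(L+X)$. Since ${\rm Re}\,X\ge0$,
\begin{equation}
|\bar u_L|\le\min(L,|X|),\qquad {\rm Re}\,\bar u_L\ge\frac{|\bar u_L|^2}L,
\qquad \bar u_{L-1}=\bar u_L-\frac{\bar u_L^2}{L^2}
+O\Bigl(\frac{|\bar u_L|}{L^2}\Bigr).
\end{equation}
In one step the deviation $u_L-\bar u_L$ is multiplied by
$1-(u_L+\bar u_L)/L^2$, apart from $\zeta_L$ and the last error term. The
squared modulus of this factor is at most $1-2|\bar u_L|^2/L^3+9/L^2$. For
$E_L=\av{|u_L-\bar u_L|^2}$ we obtain
\begin{equation}
\label{rec}
E_{L-1}\le E_L\Bigl(1-\frac{2|\bar u_L|^2}{L^3}+\frac C{L^2}\Bigr)
+C\,\frac{1+|\bar u_L|}{L^2}\bigl(1+\sqrt{E_L}\bigr),\qquad
\lim_{L\to\infty}E_L=0 .
\end{equation}
Let $L_0=\max(M,\lceil|X|\rceil)$. The sum of $(1+|\bar u_L|)/L^2$ over
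$L>L_0$ is at most 2. The supremum $E^*$ of $E_L$ over $L\ge L_0$ is finite,
and (\ref{rec}) gives $E^*\le C(1+\sqrt{E^*})$, that is $E^*\le C$. In the
remaining range $M<L\le L_0$ we have $L/3\le|\bar u_L|\le L$. For large $M$,
(\ref{rec}) then implies $E_{L-1}\le E_L(1-1/(10L))+C/L$, so that $E_L$ stays
bounded. Thus $E_M\le C$, which is (\ref{conc}). For small $M$ the bound is
trivial.

\subsection{Pandey-Mehta Hamiltonian}
\label{sec:3c}

The Hamiltonian model uses a matrix $H=H_{\rm GOE}+i\alpha A$ of dimension
${\cal N}\to\infty$, where $A$ is now a Gaussian real antisymmetric matrix and
${\cal N}\alpha^2$ is fixed. The crossover parameter is
$\xi=8{\cal N}\alpha^2/M$ \cite{fp}. The distribution of $S$ is known to agree
with that of the stub model for a homogeneous field \cite{stub,rmp}. The bound
(\ref{dot}) is uniform in the stub, and the distance $d$ cannot increase in a
limit of distributions. With this equivalence, (\ref{dot}) therefore holds for
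the Pandey-Mehta Hamiltonian.

There is a second route which does not use the equivalence. It takes two
things from the literature on this model. The first is that the reaction
matrix $K$ defined below has a limiting distribution for ${\cal N}\to\infty$,
for each fixed number of channels. The second is the $1/M$ expansion of the
supersymmetric $\sigma$-model \cite{pluhar,frahm},
\begin{equation}
\label{susy}
\delta g=\frac1{4(1+\xi)}+O(M^{-1}),\qquad
\var g=\frac1{16}\Bigl[1+\frac1{(1+\xi)^2}\Bigr]+O(M^{-1}).
\end{equation}
By (\ref{gmean}), (\ref{moments}) and (\ref{main}), these values imply
(\ref{dot}) at each fixed $\xi>0$, provided that the ensemble is invariant.

To see the invariance, we normalize the variance of the matrix elements to
$1/{\cal N}$. At the band center, ideal coupling to the first $M$ basis vectors
$e_a$ gives $S=(1-iK)(1+iK)^{-1}$, where $K$ is the $M\times M$ corner of
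$-H^{-1}$. Invariance under real orthogonal $V$ is immediate. Let
$-H\phi=\sum_aj_ae_a$, so that the incoming and outgoing amplitudes are
$j_a\pm i\phi_a$. We split off the first row and column of $H$, calling $h$
the rest of the column and $H'$ the remaining matrix. Then
\begin{equation}
-H'\phi'=\phi_1h+\sum_{a\ge2}j_ae_a,\qquad h^\dagger\phi'=-j_1-H_{11}\phi_1 .
\end{equation}
As $H_{11}\to0$, this is the scattering problem of $H'$ with the coupling
vectors $h,e_2,\dots,e_M$ and with $(j_1,\phi_1)$ replaced by $(\phi_1,-j_1)$.
Its scattering matrix is $V_0SV_0^T$, where $V_0={\rm diag}(i,1,\dots,1)$.

The vector $h$ is independent of $H'$. Its real part tends to a unit vector
orthogonal to $e_2,\dots,e_M$, and the norm of its imaginary part tends to
zero. These deviations are negligible, because all the vectors lie in a real
subspace of dimension $M+1$ on which the reaction matrix of $H'$ has a
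limiting distribution. Since $H'$ is invariant under real rotations,
$V_0SV_0^T$ has the same limiting distribution as $S$. The closed group
generated by $V_0$ and $O(M)$ contains $SU(M)$. Finally, we may multiply $S$
by a random phase, which changes neither the $T_j$ nor $SS^*$. The resulting
ensemble is invariant.

\section{Range of validity of the Brownian motion description}
\label{sec:4}

The comparison of Ref.~\cite{fp} suggested that a rescaled Brownian motion is
a good fit for some averages. Eq.~(\ref{dot}) shows that for many channels it
is the limiting distribution itself. The Pfaffian of Ref.~\cite{fp} gives, up
to $O(1/M)$, the gap probabilities of the dot, the distribution of its
smallest and largest transmission eigenvalues, and the distribution of any
function of the $T_j$. The dynamics of $S$ in the field need not be diffusive
for this to hold. By (\ref{low}), the ratios $r_\mu$ are close to powers of
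$q$, whatever the mechanism which breaks the symmetry.

Eq.~(\ref{dot2}) explains the failure for the correlation functions. The
conductance covariance of the stationary Brownian motion is $e^{-\tau}/16$,
and (\ref{lor2}) turns it into the known squared Lorentzian in the flux and
Lorentzian in the energy \cite{frahm}. The Brownian motion thus describes
the complete joint distribution at two fields, but with a time of its own. The
one-field problem involves a trace, and the two-field problem the squared
modulus of a trace. No choice of times can work for three fields, since the
Markov property requires $\tau_{13}=\tau_{12}+\tau_{23}$, which contradicts
(\ref{lor2}).

The agreement at one field stops at the order $1/M$. For equal contacts, the
semiclassical calculation of Ref.~\cite{braun} gives
$\av P-\av P_{\rm CUE}=\xi(2-\xi)/[8M(1+\xi)^4]+O(M^{-2})$. If we insert this
published value in (\ref{moments}), the coefficient in (\ref{corr}) becomes
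\begin{equation}
\delta=\frac1{(1+\xi)^2}\Bigl[2\ln(1+\xi)+\frac{\xi(\xi-2)}{(1+\xi)^2}\Bigr].
\end{equation}
The bracket vanishes at $\xi=0$ and has the derivative
$2\xi(\xi+4)/(1+\xi)^3$, so that $\delta>0$ at every finite nonzero field.
Eq.~(\ref{corr}) then gives the first correction to the whole distribution of
the dot.

We have assumed ideal contacts and an even total number of channels. The
constant in (\ref{dot}) grows as $\xi_0\to0$, and our proof does not cover
fluxes which tend to zero with $1/M$. In that regime (\ref{low}) and
(\ref{conc}) still show that each fixed moment $c_\mu$ agrees with the
Brownian one up to $O(1/M)$, uniformly in $\xi\ge0$. We have no such statement
for the total variation at $\xi\sim1/M$, where the repulsion of neighboring
$T_j$ changes from linear to quadratic. This case remains open, as does the
joint distribution at two fields which are both of the order of $\Phi_C$.

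\appendix

\section{Characters of small degree}
\label{app:a}

We derive (\ref{low}) and the first part of (\ref{pairest}). Let $\nu=M-1$ and
$p_k=\tr\Omega^k$. Then $p_1=\nu q$, $p_2=Mq_2+1$ and $|p_k|\le2\nu$. The
Frobenius formula for the Schur function reads \cite{macd}
\begin{equation}
s_\mu(\Omega)=\frac1{m!}\sum_{\sigma\in S_m}\hat\chi_\mu(\sigma)\,p_\sigma .
\end{equation}
Here $p_\sigma$ is the product of the $p_k$ over the cycles of $\sigma$, and
$\hat\chi_\mu$ is a character of the symmetric group, of dimension $f_\mu$.
The sum of $\hat\chi_\mu$ over the transpositions is $f_\mu\kappa_\mu$.

A permutation which needs $j$ transpositions has $m-j$ cycles. At most $j$ of
them are nontrivial, and at least $m-2j$ are fixed points. For $|q|\le q_1$
and $q_1\ge1/2$ this gives $|p_\sigma|\le(\nu q_1)^m(8/\nu)^j$. There are at
most $(m^2/2)^j/j!$ such permutations. Summing over $j\ge2$, we get for
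$m\le M^{1/3}$
\begin{equation}
\label{schurexp}
s_\mu(\Omega)=\frac{f_\mu\nu^m}{m!}\Bigl[q^m
+\frac{\kappa_\mu\,q^{m-2}p_2}{\nu^2}+O\Bigl(\frac{m^4q_1^m}{\nu^2}\Bigr)\Bigr].
\end{equation}

The characters which we need are given in terms of skew Schur functions by
\cite{koike}
\begin{equation}
\label{koike}
o_\mu=\sum_\alpha(-1)^{|\alpha|/2}s_{\mu/\alpha},\qquad
\chi_\mu(D)=\sum_\alpha(-1)^{|\alpha|}s_{\mu/\alpha}(D)\,
s_{\mu/\alpha'}(D^\dagger).
\end{equation}
The first sum runs over the partitions with Frobenius symbol
$(a_1+1,a_2+1,\dots|a_1,a_2,\dots)$, which have even size and include the
empty one. The second runs over all partitions, $\alpha'$ being the transpose
of $\alpha$. For $|\alpha|=j$, the Frobenius formula and the same count give
$|s_{\mu/\alpha}|\le Cf_{\mu/\alpha}(\nu q_1)^{m-j}/(m-j)!$. From
$\sum_{|\alpha|=j}f_\alpha f_{\mu/\alpha}=f_\mu$ we then have
\begin{equation}
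\label{skew}
\sum_{|\alpha|=j}|s_{\mu/\alpha}|\le C\,\frac{f_\mu\nu^m}{m!}\,q_1^m
\Bigl(\frac{2m}\nu\Bigr)^j .
\end{equation}
The terms of $o_\mu$ with $j\ge2$ are thus contained in the error of
(\ref{schurexp}), and this expansion holds for $o_\mu(\Omega)$ as well. We
divide it by the same expansion at $\Omega_0$, where $q=1$ and $p_2=M+1$. The
result is (\ref{low}).

For $D$ we use (\ref{schurexp}) and (\ref{skew}) with $\nu=M$ and with
$\tr D/M$ in the place of $q$. The second formula (\ref{koike}) gives
$\chi_\mu(D)=(f_\mu M^m/m!)^2[y^m+O(m^2q_1^{2m}/M)]$. Division by the value at
$D=1$ yields the first part of (\ref{pairest}).

\section{Characters of arbitrary degree}
\label{app:b}

Let $\Omega$ belong to $O(n)$ with $n=2N+1$, or to $U(n)$ with $n=2N$, and let
$\chi$ be $o_\mu$ or $\chi_\mu$ respectively. We show that for
$|\tr\Omega|\le q_1n$, $q_1<1$ and large $n$,
\begin{equation}
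\label{bound}
\frac{|\chi(\Omega)|}{\chi(1)}\le2e^{-c\Lambda_\mu},\qquad
\Lambda_\mu=n\sum_{i=1}^N\ln\Bigl(1+\frac{\mu_i}n\Bigr).
\end{equation}
Character bounds which depend only on the trace and are uniform in the
representation have recently been obtained in Ref.~\cite{charbound}. We claim
no priority for bounds of this type, and give a direct proof of the form
which we need.

{\it Reduction to a random frame.}
We put $\eta=(1-q_1)/7$, $n_1=\lfloor\eta n/8\rfloor$ and
$n_2=\lfloor n_1/4\rfloor$. For every number $\gamma$, the matrix
$\Omega-\gamma$ has at least $2\eta n$ singular values $\ge\eta$. Otherwise
more than $(1-2\eta)n$ eigenvalues would lie within $2\eta$ of one of them,
and $|\tr\Omega|\ge(1-6\eta)n>q_1n$. We use repeatedly that the removal of one
row or one column lowers the number of singular values above a given level by
at most one.

By Schur's lemma, $\chi(\Omega)/\chi(1)$ is the average of any normalized
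diagonal matrix element over the conjugates of $\Omega$. As in the integral of
Gelfand and Naimark, we choose the highest weight vector. In the unitary case,
let $z_1,\dots,z_n$ be a Haar distributed orthonormal basis. In the orthogonal
case, let $z_b=(e_b+if_b)/\sqrt2$, where $e_1,f_1,\dots,e_N,f_N$ is a Haar
distributed real frame. With $Z_k=(z_1,\dots,z_k)$, the matrix element is
$\prod_{k\le N}\det(Z_k^\dagger\Omega Z_k)^{\mu_k-\mu_{k+1}}$, where
$\mu_{N+1}=0$. In the unitary case there is a further factor of modulus at
most one, coming from the negative part of the weight. The inequality
$\det(1-Q)\le e^{-\tr Q}$ for $0\le Q\le1$ gives
\begin{equation}
\label{minor}
|\det(Z_k^\dagger\Omega Z_k)|^2\le
\exp\Bigl(-\sum_{b\le k}|(1-Z_kZ_k^\dagger)\Omega z_b|^2\Bigr).
\end{equation}
We keep only the terms $b\le n_2$, and only the components of $\Omega z_b$
along $n_1$ orthonormal vectors which are orthogonal to $z_1,\dots,z_N$. In
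the unitary case these are $z_{N+1},\dots,z_{N+n_1}$. In the orthogonal case
they are the $z_a^*$ with $N-n_1<a\le N$. There we keep only the real parts
$\frac12(e_a^T\Omega e_b-f_a^T\Omega f_b)$, and we fix the $n_1+n_2$ vectors
$f_a$, $f_b$ which occur. In both cases it suffices to bound
\begin{equation}
\label{frame}
I=\Bigl\langle\exp\Bigl(-\frac18\sum_{b\le n_2}\mu_b\,
|Y^\dagger Bv_b-h_b|^2\Bigr)\Bigr\rangle .
\end{equation}
Here $Y=(y_1,\dots,y_{n_1})$ and $v_1,\dots,v_{n_2}$ together form a Haar
distributed complex or real frame, and the $h_b$ are fixed vectors. The matrix
$B$ is either $\Omega$ or its compression to the complement of the fixed
vectors. It is a contraction, and every $B-\gamma$ has at least $\eta n$
singular values $\ge\eta$.

{\it An estimate on the sphere.}
Let $v$ be uniform on the unit sphere of a real or complex space of dimension
at most $n$. Let ${\cal L}$ be a linear map with at least $c_0n$ singular
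values $\ge\sigma$. The condition $|{\cal L}v-h|^2\le\eps$ confines the
projection of $v$ on $r=\lfloor c_0n\rfloor-2$ real directions to a ball of
radius $\sqrt\eps/\sigma$. The density of this projection is at most
$(n/\pi)^{r/2}$, and the volume of the ball is at most
$(2\pi e\,\eps/r\sigma^2)^{r/2}$. A probability does not exceed one, so the
exponent may be lowered. For $1\le k\le c_0n/4$ and all $\eps,s\ge0$ we obtain
\begin{equation}
\label{sphere}
\Prob(|{\cal L}v-h|^2\le\eps)\le\Bigl(\frac{C\eps}{\sigma^2}\Bigr)^k,\qquad
\av{e^{-s|{\cal L}v-h|^2}}\le\Bigl(1+\frac{c\,\sigma^2s}n\Bigr)^{-k},
\end{equation}
with constants depending on $c_0$. The second inequality follows from the
first. Indeed $|{\cal L}v-h|^2$ is stochastically larger than
$\sigma^2w^{1/k}/C$, with $w$ uniform on $[0,1]$. The product of $w^{1/k}$ with
an independent Gamma variable of index $k+1$ is a Gamma variable of index $k$.
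Jensen's inequality therefore gives
$\av{\exp(-sw^{1/k})}\le(1+s/(k+1))^{-k}$.

{\it The vectors $y_a$.}
The squared singular values of $Y^\dagger B$ on the complement of $Y$ are the
eigenvalues of $W=Y^\dagger B(1-YY^\dagger)B^\dagger Y$, and $0\le W\le1$. The
determinant of $W$ is the Gram determinant of
$y_1,B^\dagger y_1,\dots,y_{n_1},B^\dagger y_{n_1}$. Hence
\begin{equation}
\det W=\prod_a\omega_a,\qquad
\omega_a=|\Pi_ay_a|^2\,\min_\gamma|\Pi_a(B^\dagger-\gamma)y_a|^2,
\end{equation}
where $\Pi_a$ projects on the complement of all $y_j$ and $B^\dagger y_j$ with
$j<a$. We draw the $y_a$ one after the other. If $\omega_a\le\eps^4$ with
$\eps\le1$, then either $|\Pi_ay_a|\le\eps$, or
$|\Pi_a(B^\dagger-\gamma)y_a|\le\eps$ for some $|\gamma|\le1/\eps$. At the
price of replacing $\eps$ by $2\eps$, we may restrict $\gamma$ to a grid of
$C\eps^{-4}$ points. On the complement of the previous $y_j$, each of these
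maps has at least $\eta n-3n_1\ge\eta n/2$ singular values $\ge\eta$.
Eq.~(\ref{sphere}) with $k=n_1$ gives, conditionally on the previous vectors,
\begin{equation}
\Prob(\omega_a\le\eps^4)\le C\eps^{-4}(C\eps^2)^{n_1}\le(C\eps^4)^{n_1/4}.
\end{equation}
The conditional average of $\omega_a^{-n_1/8}$ is thus at most $C^{n_1/8}$.
Let $\sigma^2$ be the $\lceil n_1/2\rceil$-th largest eigenvalue of $W$. Then
$\det W\le\sigma^{n_1}$, and there is a constant $\sigma_0>0$ with
\begin{equation}
\label{sigma}
\bigl\langle(\sigma_0/\sigma)^{n_1^2/8}\bigr\rangle\le1 .
\end{equation}

{\it The vectors $v_b$.}
We now fix $Y$ and draw the $v_b$ one after the other. On the sphere available
to $v_b$, the map $Y^\dagger B$ has at least $n_1/2-n_2\ge\eta n/40$ singular
values $\ge\sigma$. Eq.~(\ref{sphere}) with $k=n_1/20$ bounds the conditional
average in (\ref{frame}) by $\prod_b(1+c\sigma^2\mu_b/n)^{-k}$. Replacing
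$\sigma$ by $\sigma_0$ in this product costs at most a factor
$\max\{1,(\sigma_0/\sigma)^{2kn_2}\}$. Since $2kn_2\le n_1^2/8$, the average of
this factor is at most 2 by (\ref{sigma}). Hence
\begin{equation}
I\le2\prod_{b\le n_2}\Bigl(1+\frac{c\,\mu_b}n\Bigr)^{-n_1/20}.
\end{equation}
For $c\le1$ we have $1+cs\ge(1+s)^c$. Because $\mu$ is decreasing, the first
$n_2$ rows carry at least the fraction $n_2/N$ of $\Lambda_\mu$. This proves
(\ref{bound}).

{\it Summation over the partitions.}
By (\ref{weyl}), $b_\mu r_\mu=b_\mu^{-1}o_\mu(\Omega)/o_\mu(1)$. Bernoulli's
inequality and Chebyshev's sum inequality give
\begin{equation}
\ln b_\mu^{-2}=\sum_i\ln\Bigl(1+\frac{\mu_i}{\rho_i}\Bigr)
\le\sum_i\frac n{\rho_i}\ln\Bigl(1+\frac{\mu_i}n\Bigr)
\le\frac{\Lambda_\mu}N\sum_i\frac1{\rho_i}\le C\,\frac{\ln N}N\,\Lambda_\mu .
\end{equation}
So (\ref{bound}) holds also for $|b_\mu r_\mu|$, with a smaller $c$. Summing
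over the multiplicities of the parts of $\mu$, we find
\begin{equation}
\sum_\mu e^{-c\Lambda_\mu}\le\prod_{j\ge1}
\bigl[1-(1+j/n)^{-cn}\bigr]^{-1}\le C,
\end{equation}
because each term $(1+j/n)^{-cn}$ is at most $2^{-c}$ and their sum is at most
$n/(cn-1)$. Finally, $\Lambda_\mu\ge n\ln(1+m/n)\ge M^{1/3}/2$ for
$m>M^{1/3}$. This yields (\ref{high}) and the second part of (\ref{pairest}).

\section{Closing of one channel}
\label{app:c}

Let $S$ and $S'$ be unitary $L\times L$ matrices, and let $e$ be the last
basis vector. We write $d=S_{ee}$ and $w=1/(1-d)$, and similarly $d'$ and $w'$.
Closing the last channel gives the unitary matrix
$\hat S=S_{11}+wS_{12}S_{21}$, which satisfies
\begin{equation}
\label{rankone}
\hat S\oplus1=S+w\,(S-1)ee^T(S-1).
\end{equation}
We put $u=\tr(1-S^\dagger S')$, $\hat u=\tr(1-\hat S^\dagger\hat S')$ and
\begin{eqnarray}
\alpha&=&(1-S^\dagger S')_{ee},\qquad\qquad\ \,
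\tilde\alpha=(1-S'S^\dagger)_{ee},\nonumber\\
k&=&(S^\dagger S'S^\dagger-S^\dagger)_{ee},\qquad k'=(S'S^\dagger S'-S')_{ee}.
\label{entries}
\end{eqnarray}
With $s=1/w^*+1/w'$, the insertion of (\ref{rankone}) gives
\[
u-\hat u=w'(k'+\alpha+\tilde\alpha-s)+w^*(k+\alpha+\tilde\alpha-s)
+w^*w'(s-\alpha)(s-\tilde\alpha).
\]
Since $w^*+w'=w^*w's$, this reduces to the exact identity
\begin{equation}
\label{identity}
u-\hat u=w'k'+w^*k+w^*w'\,\alpha\tilde\alpha .
\end{equation}
Moreover $|u-\hat u|\le4$, because the perturbation in (\ref{rankone}) has
rank one and norm at most 2.

The pairs of Section \ref{sec:3} are invariant under
$(S,S')\to(VSV^T,VS'V^T)$, which leaves $u$ unchanged. We average over a Haar
distributed $V$ at fixed $S$ and $S'$. The matrix elements then become
quadratic forms in the uniform unit vector $v=V^Te$. For a fixed matrix $Y$
with Hilbert-Schmidt norm $\|Y\|$, the moments on the sphere obey
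\[
\av{|v^TYv|^2}\le\frac{2\|Y\|^2}{L^2},\quad
\av{|v^TYv|^4}\le\frac{C\|Y\|^4}{L^4},\quad
\av{v^\dagger Yv}=\frac{\tr Y}L,\quad
\var(v^\dagger Yv)\le\frac{\|Y\|^2}{L^2}.
\]
All four matrices in (\ref{entries}) have $\|Y\|^2=2\,{\rm Re}\,u$. Hence
$\av\alpha=\av{\tilde\alpha}=u/L$, and the variances of $\alpha$,
$\tilde\alpha$ and the mean squares of $k$, $k'$ are at most $C|u|/L^2$. For
$\Delta=\alpha\tilde\alpha-u^2/L^2$, using $|\alpha|,|\tilde\alpha|,|u|/L\le2$,
we find
\begin{equation}
\label{delta}
|\av\Delta|+\av{|\Delta|^2}\le C|u|/L^2,\qquad
\av{|d|^4}+\av{|d'|^4}\le C/L^2 .
\end{equation}

We have to estimate $\zeta=u-\hat u-u^2/L^2$. The event that $|d|$ or $|d'|$
exceeds $1/2$ has a probability at most $C/L^2$. Both $\zeta$ and $\Delta$ are
bounded, so this event contributes $O(L^{-2})$. Outside of it,
(\ref{identity}) gives
\begin{equation}
|\zeta|\le C\bigl\{|k|+|k'|+|\Delta|+(|d|+|d'|)\,|u|^2/L^2\bigr\},
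\end{equation}
and therefore $\av{|\zeta|^2}\le C(1+|u|)/L^2$.

For the mean, we first average over the phase of $v$. Under
$v\to e^{i\varphi/2}v$, the quantities $d$, $d'$ and $k'$ acquire the factor
$e^{i\varphi}$, while $k$ acquires $e^{-i\varphi}$ and $\alpha$, $\tilde\alpha$
do not change. Expanding $w^*$ and $w'$ in geometric series, we see that the
first two terms of (\ref{identity}) vanish on average. The third becomes
$\alpha\tilde\alpha/(1-d^*d')$. The phase average of $\zeta$ is thus
\begin{equation}
\Delta+\Bigl(\frac{u^2}{L^2}+\Delta\Bigr)\frac{d^*d'}{1-d^*d'} .
\end{equation}
By (\ref{delta}) and the Cauchy-Schwarz inequality, its mean is at most
$C(1+|u|)/L^2$ in modulus. This completes the proof of (\ref{step}).

\end{document}
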